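\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\AP}{\mathsf{AP}_{\omega_1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\rest}{\upharpoonright}

\title{Suslin trees, the approachability property, and weak square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, from a Mahlo cardinal, that it is consistent that the approachability property fails at $\omega_2$ and yet some Suslin tree forces $\Box_{\omega_1,\omega}$. So the failure of approachability, which every $\sigma$-centred forcing preserves, can be destroyed by a c.c.c.\ forcing of size $\aleph_1$ that adds no reals. If the cardinal is weakly compact, our model also has the tree property at $\omega_2$.
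\end{abstract}

\maketitle

\section{Introduction}

Shelah's approachability property lies below the whole hierarchy of weak square principles. Its failure is therefore a strong way for square to fail, and it is one of the standard compactness properties that $\omega_2$ can have. The two principles we need are these.

\begin{definition}
\leavevmode
\begin{enumerate}
\item $\AP$ says that there is a sequence $(a_\xi:\xi<\omega_2)$ of countable sets such that, for some club $E\subseteq\omega_2$, each $\alpha\in E$ of cofinality $\omega_1$ has a cofinal subset of order type $\omega_1$ whose proper initial segments all belong to $\{a_\xi:\xi<\alpha\}$.
\item $\Box_{\omega_1,\lambda}$ says that there are families $\mathcal C_\gamma$, for limit $\gamma<\omega_2$, such that $1\le|\mathcal C_\gamma|\le\lambda$, each $C\in\mathcal C_\gamma$ is a club of $\gamma$ of order type at most $\omega_1$, and $C\cap\bar\gamma\in\mathcal C_{\bar\gamma}$ for each limit point $\bar\gamma<\gamma$ of such a $C$.
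\end{enumerate}
\end{definition}

Jensen's $\Box_{\omega_1}$ is $\Box_{\omega_1,1}$, and
$$\Box_{\omega_1}\Longrightarrow\Box_{\omega_1,\omega}\Longrightarrow\Box_{\omega_1,\omega_1}\Longrightarrow\AP.$$
The third of these, weak square, holds exactly when there is a special $\aleph_2$-Aronszajn tree. By work of Jensen and Mitchell (\cite{Mitchell}, and see \cite{Eight}), $\lnot\AP$ is equiconsistent with a Mahlo cardinal.

How mild can a forcing be and still make $\AP$ true? Gitik and Krueger \cite{GK} proved that $\sigma$-centred forcing preserves $\lnot\AP$. In some models every c.c.c.\ forcing preserves it. This is so whenever there is a disjoint stationary sequence (\cite{Krueger1}), and hence under Martin's Maximum (\cite{FK}). To our knowledge it has been open whether c.c.c.\ forcing \emph{always} preserves $\lnot\AP$.

The tree property is in a similar position. Honzik and Stejskalov\'a \cite{HS} showed that in Mitchell's model it survives a large class of c.c.c.\ forcings. Lambie-Hanson and Stejskalov\'a \cite{LS} showed that a Suslin tree can destroy the Guessing Model Property, by adding a Kurepa tree. They ask (\cite[Question 6.1]{LS}, second part) whether a c.c.c.\ forcing can add an $\aleph_2$-Aronszajn tree to a model of the tree property. At successors of singular cardinals, small forcing can add weak square: see Rinot \cite{Rinot} for $\aleph_{\omega_1+1}$, and Hayut and Magidor \cite{HM} for $\aleph_{\omega+1}$, where the small forcing collapses $\omega_1$.

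Our main result settles the problem about $\AP$, and with it the question just quoted.

\begin{theorem}\label{main}
Let $\kappa$ be inaccessible and let $S$ be a normal Suslin tree. There is a proper $\kappa$-c.c.\ forcing $\PP$ such that the following hold in the extension by $\PP$.
\begin{enumerate}
\item $\kappa=\omega_2$, $S$ is Suslin, and $S$ forces $\Box_{\omega_1,\omega}$.
\item If $\kappa$ is Mahlo in the ground model, then $\AP$ fails.
\item If $\kappa$ is weakly compact in the ground model, then there are no $\aleph_2$-Aronszajn trees.
\end{enumerate}
\end{theorem}

Since $L$ has Suslin trees, the statement ``$\AP$ fails and some Suslin tree forces $\AP$'' is equiconsistent with a Mahlo cardinal. In (1) we cannot put $\Box_{\omega_1}$ in place of $\Box_{\omega_1,\omega}$, because c.c.c.\ forcing never adds $\Box_{\omega_1}$.\footnote{This is folklore. Given a name $(\dot C_\gamma)_\gamma$ for a square sequence, the sets $\{\xi<\gamma:\ \Vdash\xi\text{ is a limit point of }\dot C_\gamma\}$ are closed, coherent, of order type at most $\omega_1$, and unbounded when $\cf(\gamma)>\omega$. Such a sequence is well known to yield $\Box_{\omega_1}$.}

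The construction comes from the approach to weak square of Asper\'o and Tananimit \cite{AT}. They approximate a club of each $\alpha$ of cofinality $\omega_1$ by finite conditions with countable models on the side. A model $N$ containing $\alpha$ makes the club pass through $\sup(N\cap\alpha)$, and the initial segment up to that point is filed there under a fresh index. We keep this filing system, but we never build the club of $\alpha$. Instead we build one candidate initial segment for each node of $S$ on the relevant levels, so that any cofinal branch of $S$ assembles clubs for all $\alpha$ at once. As $S$ has no such branch, the quotients of $\PP$ keep the approximation property.

No theorem of \cite{AT} is used. Earlier forcings for squares with finite conditions appear in \cite{DD} and \cite{Neeman2}. Leaving a square sequence unfinished at cofinality $\omega_1$ is also the strategy of \cite{HM}. Our side conditions are a version of Krueger's adequate sets \cite{Krueger2}, our decorations follow Neeman \cite{Neeman1}, and the proof of Lemma \ref{approx} adapts the arguments with large sets of Chodounsk\'y and Zapletal \cite{CZ}.

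We now describe the side conditions. Fix $\kappa$ and $S$ as in Theorem \ref{main}, with $\omega_1$ as the underlying set of $S$. Normality includes that a node on a limit level is determined by its predecessors. Let
$$\Lambda=\{\beta:\omega_1<\beta\le\kappa,\ \cf(\beta)>\omega\}.$$
A \emph{model} is a set $M\cap V_\beta$, where $\beta\in\Lambda$ and $M\prec V_\kappa$ is countable with $S\in M$. For a model $N$ and $\beta\in\Lambda$ we write $N|\beta=N\cap V_\beta$, and call this an \emph{initial segment} of $N$. The \emph{height} of $N$ is $\delta_N=N\cap\omega_1$. Also $\gamma_N=\sup(N\cap\kappa)$, and $\cl(N)$ is the closure of $N\cap\kappa$, including $\gamma_N$. Note that $N$ contains the rank of each of its elements. If $R\in N$ are models, then by countability and elementarity
$$R\cup\cl(R)\subseteq N,\quad \delta_R<\delta_N,\quad\gamma_R<\gamma_N,\quad R|\beta\in N|\beta\ \ (\beta\in\Lambda).$$

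\begin{definition}
Models $K$, $N$ are \emph{comparable at} $\beta\in\Lambda$ if $\cl(K)\cap\cl(N)\subseteq\beta$ and one of $K|\beta\in N$, $K|\beta=N|\beta$, $N|\beta\in K$ holds. They are \emph{comparable} if this is so for some $\beta$. A \emph{frame} is a set of pairwise comparable models that consists of all initial segments of finitely many models. For a frame $\NN$ and $\alpha\in\Lambda\cap\kappa$, let
$$\NN(\alpha)=\{N|\alpha:\alpha\in N\in\NN\}.$$
\end{definition}

The three alternatives correspond to $\delta_K<\delta_N$, $\delta_K=\delta_N$ and $\delta_K>\delta_N$. In the first two, $K\cap N=K|\beta$. Cutting the relevant alternative down to a smaller member of $\Lambda$ gives the next fact.

\begin{fact}\label{cut}
\leavevmode
\begin{enumerate}
\item If $K$ and $N$ are comparable at $\beta$, then $K|\beta_0$ and $N|\beta_1$ are comparable at $\min\{\beta,\beta_0,\beta_1\}$.
\item If $\cl(K)\cap\cl(N)\subseteq\beta$, and $K$ and $N|\beta$ are comparable at $\beta'$, then $K$ and $N$ are comparable at $\min\{\beta,\beta'\}$.
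\end{enumerate}
\end{fact}

\begin{fact}\label{frames}
Let $\NN$ be a frame. Let $Q$ be a member of $\NN$, or $V_\mu$ for some $\mu\in\Lambda\cap\kappa$.
\begin{enumerate}
\item Each $\NN(\alpha)$ is a finite $\in$-chain, and $N\mapsto\gamma_N$ is one-to-one on $\NN$.
\item $\NN\cap Q$ is a frame and belongs to $Q$.
\item If $\alpha\in Q$, then $(\NN\cap Q)(\alpha)=\NN(\alpha)\cap Q$. This is all of $\NN(\alpha)$ if $Q=V_\mu$, and consists of the members of height below $\delta_Q$ if $Q\in\NN$.
\item If $\mathcal M\in Q$ is a frame and $\NN\cap Q\subseteq\mathcal M$, then $\NN\cup\mathcal M$ is a frame.
\end{enumerate}
\end{fact}

\begin{proof}
Let $K,N\in\NN$ be comparable at $\beta$. If $\alpha\in K\cap N$, then $\alpha<\beta$, so $K|\alpha$ and $N|\alpha$ are equal or one belongs to the other. Only finitely many heights occur in $\NN$. If $\gamma_K=\gamma_N$, then $K|\beta=K$ and $N|\beta=N$, and neither belongs to the other. This proves (1).

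For $N\in\NN$, put $\beta_N=\mu$ if $Q=V_\mu$. Otherwise let $N$ and $Q$ be comparable at $\beta_N$. Call $N$ \emph{low} if $Q=V_\mu$ or $\delta_N<\delta_Q$. If $N$ is low, then $N\cap Q=N|\beta_N\in Q$, and the initial segments of $N$ in $Q$ are those of $N|\beta_N$. If $N$ is not low, it has no initial segment in $Q$. Now (2) and (3) follow.

For (4), let $K\in\mathcal M$ and $N\in\NN$. Since $\cl(K)\subseteq Q$, we have $\cl(K)\cap\cl(N)\subseteq\beta_N$. If $N$ is low, then $N|\beta_N\in\mathcal M$ and Fact \ref{cut}(2) applies. If not, $K|\beta_N\in Q|\beta_N\subseteq N$.
\end{proof}

Section \ref{s2} defines $\PP$ and proves part (1) of Theorem \ref{main}. Section \ref{s3} proves the approximation lemma and deduces part (2). Section \ref{s4} deduces part (3).

For $t\in S$ we write $\hgt(t)$ for its level, and $t\rest\xi$ for the node of level $\xi\le\hgt(t)$ at or below it. A tree may have several roots. Stronger conditions are smaller, and $\theta$ is always a large enough regular cardinal.

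\section{$S$ forces $\Box_{\omega_1,\omega}$ in the extension by $\PP$}\label{s2}

Here we establish the first part of Theorem \ref{main}.

\begin{theorem}\label{square}
$\PP$ is proper and $\kappa$-c.c. It forces that $\kappa=\omega_2$, that $S$ is Suslin, and that $S$ forces $\Box_{\omega_1,\omega}$.
\end{theorem}

A \emph{tag} is a pair $a=(R,n)$, where $R$ is a model and $n<\omega$. We write $R_a$, $\delta_a$, $\gamma_a$ for $R$, $\delta_R$, $\gamma_R$. A tag will name an initial segment of a club, with $n$ as its index. For a set $d$ of pairs, $d\rest\delta$ is the set of $(\xi,x)\in d$ with $\xi<\delta$.

A condition in $\PP$ is a tuple
$$p=(\NN_p,A_p,<_p,d_p,h_p)$$
satisfying the clauses below.
\begin{enumerate}
\item $\NN_p$ is a frame.
\item $(A_p,<_p)$ is a finite tree of tags. Each $a\in A_p$ has $R_a\in\NN_p$, and $a<_pb$ implies $R_a\in R_b$.
\item $d_p$ assigns to each $a\in A_p$ a finite set $d_p(a)\subseteq\delta_a\times R_a$, its \emph{decoration}. If $a<_pb$, then $d_p(a)=d_p(b)\rest\delta_a$.
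\item $h_p$ is a finite partial function from $(\Lambda\cap\kappa)\times S$ to $A_p$. Whenever $h_p(\alpha,t)=a$:
\begin{enumerate}
\item $R_a\in\NN_p(\alpha)$ and $\delta_a=\hgt(t)$;
\item if $R\in\NN_p(\alpha)$ and $\delta_R<\delta_a$, then $h_p(\alpha,t\rest\delta_R)$ is defined and lies $<_p$-below $a$;
\item there is no $t'\ne t$ with $h_p(\alpha,t')=a$.
\end{enumerate}
\end{enumerate}

We set $q\le p$ when $\NN_p\subseteq\NN_q$, $A_p\subseteq A_q$, ${<_p}\subseteq{<_q}$, $h_p\subseteq h_q$, and $d_p(a)\subseteq d_q(a)$ for all $a\in A_p$.

If $K$ is a model and $p\in K$, let $p+K$ be the result of adding the initial segments of $K$ to $\NN_p$. This is a condition. Indeed, $K$ is comparable at $\kappa$ with each member of $\NN_p$, and $\delta_K$ is too large to create an instance of (4)(b).

Let $Q$ be a member of $\NN_p$, or $V_\mu$ for some $\mu\in\Lambda\cap\kappa$. If $a\in A_p\cap Q$, then the predecessors and the decoration of $a$ are in $Q$. If $(\alpha,t)\in\dom(h_p)\cap Q$, then $h_p(\alpha,t)\in Q$ by Fact \ref{frames}(3). Hence
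$$p\rest Q=(\NN_p\cap Q,\ A_p\cap Q,\ {<_p}\cap Q,\ d_p\rest Q,\ h_p\rest Q)$$
is a condition in $Q$, and $p\le p\rest Q$.

All our amalgamations have the same form. Let $r\in\PP\cap Q$ extend $p\rest Q$. An \emph{anchoring} is a partial function $b\mapsto b^*$ from $A_p\setminus Q$ to $A_r$ such that, for all $b\in A_p\setminus Q$:
\begin{enumerate}
\item[(i)] if $a<_pb$ and $a\in Q$, then $b^*$ is defined and $a\le_rb^*$;
\item[(ii)] if $b^*$ is defined, then $R_{b^*}\in R_b$ and $d_p(b)\rest\delta_{b^*}\subseteq d_r(b^*)$;
\item[(iii)] if $b<_pc$, then $b^*=c^*$ or both are undefined.
\end{enumerate}
One example is the \emph{default} anchoring, where $b^*$ is the greatest $<_p$-predecessor of $b$ in $Q$, if there is one.

An anchoring determines a \emph{graft} of $p$ onto $r$. Its frame is $\NN_p\cup\NN_r$, its set of tags is $A_p\cup A_r$, and its last component is $h_p\cup h_r$. Tags in $A_r$ have the predecessors and decorations they have in $r$. A tag $b\in A_p\setminus Q$ has as predecessors its $<_p$-predecessors outside $Q$ together with all $a\le_rb^*$, and its decoration is $d_p(b)\cup d_r(b^*)$. Terms with an undefined $b^*$ are omitted.

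\begin{lemma}\label{graft}
A graft that satisfies (4)(b) is a condition extending $p$ and $r$.
\end{lemma}

\begin{proof}
Clause (1) is Fact \ref{frames}(4). By (iii) the new order is a tree order, by (i) it includes $<_p$, and by (ii) it satisfies (2). By (ii), the new decoration of $b\in A_p\setminus Q$, restricted to $\delta_{b^*}$, is $d_r(b^*)$. Together with (iii) this gives (3).

The functions $h_p$ and $h_r$ agree on their common domain, which lies in $Q$, and (4)(a) is inherited. Finally, suppose $h_p(\alpha,t)=h_r(\alpha,t')$. Then $\alpha$ and this tag are in $Q$, so $(\alpha,t)\in Q$. Hence $(\alpha,t)\in\dom(h_r)$ and $t=t'$. This gives (4)(c).
\end{proof}

For $\mu\in\Lambda$ let $\PP_\mu=\PP\cap V_\mu$.

\begin{lemma}\label{trans}
Let $\mu\in\Lambda\cap\kappa$ and $p\in\PP$, and let $u\in\PP_\mu$ extend $p\rest V_\mu$. Then the default graft of $p$ onto $u$, written $u\sqcup p$, is a condition, and $(u\sqcup p)\rest V_\mu=u$.
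\end{lemma}

\begin{proof}
For $\alpha<\mu$, the chain $\NN(\alpha)$ and the function $h(\alpha,\cdot)$ of the graft are those of $u$, by Fact \ref{frames}(3). For $\alpha\geq\mu$ they are those of $p$. So (4)(b) holds. The last assertion is clear from the definition.
\end{proof}

\begin{corollary}\label{cc}
$\PP_\mu$ is a complete suborder of $\PP$ for each $\mu\in\Lambda$. If $\mu\le\kappa$ is inaccessible, then $\PP_\mu$ has the $\mu$-c.c.
\end{corollary}

\begin{proof}
The first part follows from Lemma \ref{trans}. For the second, let $B$ be a maximal antichain of $\PP_\mu$. Choose $\beta\in\Lambda\cap\mu$ such that every condition in $\PP_\beta$ has an extension in $\PP_\beta$ below a member of $B\cap V_\beta$. By Lemma \ref{trans}, each $p\in\PP_\mu$ is compatible with a member of $B\cap V_\beta$. Hence $B\subseteq V_\beta$.
\end{proof}

We turn to countable $Q\in\NN_p$. A \emph{gate} of $p$ at $Q$ is a pair $(\alpha,t)\in\dom(h_p)$ with $\alpha\in Q$ and $\hgt(t)=\delta_Q$. Its tag $a=h_p(\alpha,t)$ has $R_a=Q|\alpha$. Distinct gates have distinct tags, by (4)(c) and because $\alpha\in Q|\alpha'$ when $\alpha<\alpha'$.

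Let $z_p(\alpha,t)$ be the finite subset of $Q|\alpha$ whose members are
\begin{itemize}
\item the $<_p$-predecessors of $a$,
\item the pairs in $d_p(a)$, and
\item the least $\xi<\delta_Q$ such that $t\rest\xi\ne t'\rest\xi$ for all other gates $(\alpha,t')$.
\end{itemize}

The gate $(\alpha,t)$ is \emph{settled} if there is $\bar t<_St$ such that $h_p(\alpha,\bar t)$ is the immediate predecessor of $a$ and has the same decoration as $a$, and $\bar t\not<_St'$ for all other gates $(\alpha,t')$.

A condition $r\in Q$ extending $p\rest Q$ \emph{misses} the gate $(\alpha,t)$ if
\begin{enumerate}
\item[(m1)] every $(\alpha,\bar t)\in\dom(h_r)$ with $\bar t<_St$ is in $\dom(h_p)$, and
\item[(m2)] $z_p(\alpha,t)\subseteq R$ for every $R\in\NN_r(\alpha)\setminus\NN_p(\alpha)$.
\end{enumerate}

\begin{lemma}\label{gates}
Let $Q\in\NN_p$ and let $r\in\PP\cap Q$ extend $p\rest Q$. Suppose each gate of $p$ at $Q$ is settled or is missed by $r$. Then $p$ and $r$ have a common extension $q$ with frame $\NN_p\cup\NN_r$ and with the same gates at $Q$ as $p$. Moreover, a gate $(\alpha,t)$ is settled in $q$ if $r$ misses it and $\NN_r(\alpha)\not\subseteq\NN_p(\alpha)$.
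\end{lemma}

\begin{proof}
Fix a gate $(\alpha,t)$, with tag $a$. If $r$ misses it, let $a^-$ be the immediate $<_p$-predecessor of $a$, if there is one. Otherwise the gate is settled. In that case let $a^-=h_r(\alpha,t^*)$, where $t^*$ is the highest node below $t$ for which this is defined. Let $R_0\in\dots\in R_{k-1}$ list those $R\in\NN_r(\alpha)$ for which $h_r(\alpha,t\rest\delta_R)$ is undefined. Put $e=d_p(a)\cup d_r(a^-)$, again omitting undefined terms.

\begin{claim}\label{local}
\leavevmode
\begin{enumerate}
\item All $<_p$-predecessors of $a$, and all values $h_r(\alpha,\bar t)$ with $\bar t<_St$, are $\le_ra^-$. Also $R_{a^-}\in R_a$ and $e\rest\delta_{a^-}=d_r(a^-)$.
\item For each $i<k$, we have $R_{a^-}\in R_i\in R_a$ and $e\subseteq\delta_{R_i}\times R_i$. Also $t\rest\delta_{R_i}\ne t'\rest\delta_{R_i}$ for all other gates $(\alpha,t')$.
\end{enumerate}
\end{claim}

\begin{proof}
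Every member of $\NN_r(\alpha)$ belongs to $Q|\alpha=R_a$, since $r\in Q$.

Suppose $r$ misses the gate. By (m1) and (4)(b) for $p$, the values $h_r(\alpha,\bar t)$ in question are $<_p$-predecessors of $a$. Also $d_p(a)\rest\delta_{a^-}=d_p(a^-)\subseteq d_r(a^-)$. This gives (1). The $R_i$ are exactly the members of $\NN_r(\alpha)\setminus\NN_p(\alpha)$, so (2) follows from (m2) and the inclusion $d_r(a^-)\subseteq\delta_{a^-}\times R_{a^-}$.

Suppose instead that the gate is settled, with witness $\bar t$. Then $\bar t\le_St^*$, so $h_p(\alpha,\bar t)\le_ra^-$ and $e=d_r(a^-)$. By (4)(b) for $r$, all values of $h_r(\alpha,\cdot)$ below $t$ are $\le_ra^-$, and the $R_i$ are exactly the members of $\NN_r(\alpha)$ above $R_{a^-}$. Both parts follow.
\end{proof}

Add to $r$ a chain of new tags $c_0<\dots<c_{k-1}$, placed directly above $a^-$, with $R_{c_i}=R_i$ and with decoration $e$. Set $h(\alpha,t\rest\delta_{R_i})=c_i$. Do this for every gate, using different tags for different gates. By Claim \ref{local}, no pair is assigned twice, and the result is a condition $r'\le r$ in $Q$.

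Now anchor $p$ in $r'$. If $b\ge_pa$ for the tag $a$ of a gate, let $b^*$ be the corresponding $c_{k-1}$, or $a^-$ if $k=0$. There is at most one such gate, since the tags of gates are distinct and have the same height. All other $b\in A_p\setminus Q$ get their default anchors. Properties (i) and (ii) follow from Claim \ref{local}. Property (iii) holds because all predecessors of the tag of a gate are in $Q$. Let $q$ be the graft.

We check (4)(b). For $\alpha\notin Q$, the chain $\NN_q(\alpha)$ and the function $h_q(\alpha,\cdot)$ are those of $p$. Let $\alpha\in Q$. The members of $\NN_q(\alpha)$ of height below $\delta_Q$ are those of $\NN_r(\alpha)$, and the others come from $\NN_p(\alpha)$. So (4)(b) holds for pairs in $\dom(h_{r'})$. Any other pair $(\alpha,t)$ has $\hgt(t)\ge\delta_Q$. Then $(\alpha,t\rest\delta_Q)$ is a gate, and its tag $a$ satisfies $a\le_ph_p(\alpha,t)$. For each $R\in\NN_r(\alpha)$, the value $h_{r'}(\alpha,t\rest\delta_R)$ is defined and is $\le_{r'}a^*$. The remaining instances of (4)(b) hold in $p$.

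Finally, if $r$ misses $(\alpha,t)$ and $\NN_r(\alpha)\not\subseteq\NN_p(\alpha)$, then $k>0$. In that case $t\rest\delta_{R_{k-1}}$ witnesses that the gate is settled in $q$.
\end{proof}

\begin{lemma}\label{settle}
Let $Q^*\prec H(\theta)$ be countable with $\kappa,S\in Q^*$. Let $\mu\in\Lambda\cap Q^*$ and $Q=Q^*\cap V_\mu$. Every $p\in\PP_\mu$ with $Q\in\NN_p$ has an extension in $\PP_\mu$ all of whose gates at $Q$ are settled.
\end{lemma}

\begin{proof}
By elementarity there is a model $K\in Q$ containing $p\rest Q$, and containing $\alpha$ and $z_p(\alpha,t)$ for each gate $(\alpha,t)$. The condition $(p\rest Q)+K$ misses each gate $(\alpha,t)$ and adds $K|\alpha$ to $\NN(\alpha)$. Apply Lemma \ref{gates}.
\end{proof}

\begin{corollary}\label{proper}
Let $Q^*$ be as above and $Q=Q^*\cap V_\kappa$. Every $p$ with $Q\in\NN_p$ is $(Q^*,\PP)$-generic. Hence $\PP$ is proper. Moreover, $S$ remains Suslin after forcing with $\PP$.
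\end{corollary}

\begin{proof}
Let $q\le p$. By Lemma \ref{settle} we may assume that all gates of $q$ at $Q$ are settled. By Lemma \ref{gates}, every $r\in Q$ extending $q\rest Q$ is then compatible with $q$. This gives genericity. Properness follows, as $p_0+Q$ is a condition for each $p_0\in\PP\cap Q$.

Now let $\dot D\in Q^*$ name a dense open subset of $S$, and let $t\in S$ have level $\delta_Q$. The nodes that some $r\le q\rest Q$ forces into $\dot D$ form a dense set belonging to $Q^*$. Since $S$ is Suslin, $t$ lies above one of them that belongs to $Q^*$. The corresponding $r$ can be taken in $Q$, so $q$ has an extension forcing $t\in\dot D$. Thus $p$ forces that $\dot D$ includes a whole level of $S$.
\end{proof}

Two density lemmas remain.

\begin{lemma}\label{dense1}
Let $p\in\PP$ and $\alpha\in\Lambda\cap\kappa$.
\begin{enumerate}
\item For each $x\in V_\alpha$ there is $q\le p$ with $x\in\bigcup\NN_q(\alpha)$.
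\item If $R\in\NN_p(\alpha)$ and $\hgt(t)=\delta_R$, there is $q\le p$ with $(\alpha,t)\in\dom(h_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $p+K$ for a model $K$ containing $p$, $\alpha$ and $x$.

For (2), consider the $R'\in\NN_p(\alpha)$ of height at most $\delta_R$. By (4)(b), those for which $h_p(\alpha,t\rest\delta_{R'})$ is defined form an initial segment. Add a chain of new tags for the others, placed above the last defined value and carrying its decoration, and extend $h_p$ accordingly. If no value is defined, start a new root and use empty decorations.
\end{proof}

\begin{lemma}\label{dense2}
Let $a\in A_p$ and $x\in R_a$. There is $q\le p$ with $(\xi,x)\in d_q(a)$, where $\xi=0$ or $\xi=\delta_c$ for some $c<_qa$.
\end{lemma}

\begin{proof}
Let $\xi$ be the height of the immediate predecessor of $a$, or $0$ if there is none. Add $(\xi,x)$ to $d_p(b)$ for all $b\ge_pa$.
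\end{proof}

Let $G$ be $\PP$-generic, and let $\NN_G$, $A_G$, $<_G$, $h_G$ be the unions of the corresponding components. For $\alpha\in\Lambda\cap\kappa$, the chain $\NN_G(\alpha)$ has at most one member of each height, and it covers $V_\alpha$ by Lemma \ref{dense1}. So $\kappa=\omega_2$ in $V[G]$.

Heights increase along $<_G$, so $(A_G,<_G)$ is a tree in which each tag has countably many predecessors. Call $a$ a \emph{limit tag} if it has predecessors but no immediate one. For $a\in A_G$ put
$$C_a=\{\gamma_c:c<_Ga\}.$$

\begin{lemma}\label{cont}
If $a$ is a limit tag, then $\gamma_a=\sup C_a$. For any $a\in A_G$ and any limit point $\gamma<\gamma_a$ of $C_a$, there is a limit tag $c<_Ga$ with $\gamma_c=\gamma$ and $C_c=C_a\cap\gamma$.
\end{lemma}

\begin{proof}
Let $a$ be a limit tag and $x\in R_a$. Take $\xi$ as in Lemma \ref{dense2} for some $q\in G$. There is $c<_Ga$ with $\delta_c>\xi$, and then $x\in R_c$ by clause (3). So $R_a=\bigcup_{c<_Ga}R_c$, and the first assertion follows. For the second, let $c\le_Ga$ be least with $\gamma_c\ge\gamma$. It is a limit tag, so $\gamma_c=\gamma$.
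\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
It remains to construct the square sequence in $V[G][B]$, where $B$ is a generic branch of $S$. This extension has the same cardinals as $V[G]$.

For $\alpha\in\Lambda\cap\kappa$ let
$$C_\alpha=\bigcup\{C_{h_G(\alpha,t)}:t\in B,\ (\alpha,t)\in\dom(h_G)\}.$$
By (4)(b), the tags occurring here form a $<_G$-chain. By Lemma \ref{dense1}, every member of $\NN_G(\alpha)$ is the model of one of them, and $C_\alpha$ is cofinal in $\alpha$. Its proper initial segments are countable, so its order type is at most $\omega_1$. By Lemma \ref{cont}, $C_\alpha$ is closed, and for each limit point $\gamma<\alpha$ we have $C_\alpha\cap\gamma=C_c$ for a limit tag $c$ with $\gamma_c=\gamma$.

Put $\mathcal C_\gamma=\{\gamma\}$ for limit $\gamma\le\omega_1$, and $\mathcal C_\alpha=\{C_\alpha\}$ for $\alpha\in\Lambda\cap\kappa$. Every other limit $\gamma<\kappa$ has a cofinal subset $L_\gamma$ of order type $\omega$. For these, put
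$$\mathcal C_\gamma=\{L_\gamma\}\cup\{C_a:a\text{ is a limit tag and }\gamma_a=\gamma\}.$$
The sequence is coherent by Lemma \ref{cont}. By Fact \ref{frames}(1), at most one $R\in\NN_G$ has $\gamma_R=\gamma$. So there are only countably many tags $a$ with $\gamma_a=\gamma$, and each $\mathcal C_\gamma$ is countable.
\end{proof}

\begin{question}
Can a c.c.c.\ forcing add a $\Box_{\omega_1,2}$-sequence to a model of $\lnot\AP$?
\end{question}

\section{$\AP$ fails in the extension by $\PP$}\label{s3}

This section proves the second part of Theorem \ref{main}.

\begin{theorem}\label{notap}
If $\kappa$ is Mahlo, then $\PP$ forces $\lnot\AP$.
\end{theorem}

Write $G_\mu=G\cap V_\mu$. The main step is the approximation property for $V[G_\mu]\subseteq V[G]$. There is an obstacle to the usual proof. The tag of a gate $(\mu,t)$ lies in $V_\mu$, so $G_\mu$ and a single condition determine $h_G(\mu,\cdot)$ all along the branch below $t$. A condition involves only finitely many such branches, however, and we can steer clear of them by the following standard fact.

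\begin{fact}\label{bmr}
For $\xi<\omega_1$, let $T_\xi$ be a finite set of nodes of $S$ of level above $\xi$. Then there is a countably infinite $I\subseteq\omega_1$ such that, for distinct $\xi,\xi'\in I$, no node of $T_\xi$ is comparable with a node of $T_{\xi'}$.
\end{fact}

\begin{proof}
Thin out to uncountably many indices whose sets are pairwise disjoint. By \cite{BMR}, among any uncountably many pairwise disjoint finite subsets of an Aronszajn tree there are two such that no node of one is comparable with a node of the other. Now apply the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$.
\end{proof}

\begin{lemma}\label{approx}
Let $\mu\in\Lambda\cap\kappa$, and let $X\in V[G]$ be a set of ordinals. If $X\cap y\in V[G_\mu]$ for every countable $y\in V$, then $X\in V[G_\mu]$.
\end{lemma}

\begin{proof}
Let $p_0$ force the hypothesis for $\dot X$. Take a countable $Q^*\prec H(\theta)$ containing $\kappa$, $S$, $\mu$, $p_0$ and $\dot X$, and let $Q=Q^*\cap V_\kappa$. Choose $p\le p_0+Q$ and a $\PP_\mu$-name $\dot Y$ such that
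$$p\Vdash\dot X\cap Q^*=\dot Y.$$
We will find a $\PP_\mu$-name $\dot X_0\in Q^*$ such that $p\Vdash\dot X_0\cap Q^*=\dot Y$. Since $p$ is $(Q^*,\PP)$-generic, it then forces $\dot X=\dot X_0$, which suffices.

Let $\bar p=p\rest Q$. Let $F$ be the set of $\alpha\ge\mu$ such that $(\alpha,t)$ is a gate of $p$ at $Q$ for some $t$. Both $\bar p$ and $F$ belong to $Q$. For finite $z\subseteq V_\kappa$, call a condition $r$ \emph{$z$-remote} if $r\le\bar p$ and, for every $\alpha\in F$:
\begin{enumerate}
\item[(r1)] $z\cap V_\alpha\subseteq R$ for every $R\in\NN_r(\alpha)\setminus\NN_{\bar p}(\alpha)$;
\item[(r2)] if $(\alpha,t)\in\dom(h_r)\setminus\dom(h_{\bar p})$, then the model of $h_r(\alpha,t)$ is not in $\NN_{\bar p}(\alpha)$.
\end{enumerate}
Let $\dot X_0\in Q^*$ name the set of ordinals $\eta$ with the following property: for every finite $z\subseteq V_\kappa$ there is a $z$-remote $r$ such that $r\rest V_\mu\in G_\mu$ and $r\Vdash\eta\in\dot X$. Here $V_\kappa$ and the forcing relation are those of $V$.

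\begin{claim}
$p\Vdash\dot Y\subseteq\dot X_0$.
\end{claim}

\begin{proof}
Let $p\in G$ and $\eta\in Y$, so that $\eta\in Q^*$. Choose $u\in G_\mu$ which extends $p\rest V_\mu$ and forces $\eta\in\dot Y$. Let $r=u\sqcup p$. Then $r\rest V_\mu=u$ and $r\Vdash\eta\in\dot X$.

For $\alpha\in F$, the conditions $r$ and $p$ have the same $\NN(\alpha)$ and the same $h(\alpha,\cdot)$. The members of $\NN_p(\alpha)\setminus\NN_{\bar p}(\alpha)$ are those of height at least $\delta_Q$, and they all include $Q|\alpha$. The pairs $(\alpha,t)$ in $\dom(h_p)\setminus\dom(h_{\bar p})$ are those with $\hgt(t)\ge\delta_Q$. So $r$ is $z$-remote for every finite $z\subseteq Q$.

If $\eta\notin X_0$, then by elementarity some $z\in Q^*[G]$ would witness this. But $Q^*[G]\cap V=Q^*$, so $z\subseteq Q$, a contradiction.
\end{proof}

\begin{claim}
$p\Vdash\dot X_0\cap Q^*\subseteq\dot Y$.
\end{claim}

\begin{proof}
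Otherwise there are $\eta\in Q^*$ and $u\le p\rest V_\mu$ in $\PP_\mu$ such that $u$ forces $\eta\in\dot X_0\setminus\dot Y$. By Lemma \ref{settle} we may assume that all gates of $u$ at $Q|\mu$ are settled. Let $\bar u=u\rest(Q|\mu)$ and $q=u\sqcup p$. Note that $q\Vdash\eta\notin\dot X$.

The gates $(\alpha,t)$ of $q$ at $Q$ with $\alpha<\mu$ are the gates of $u$ at $Q|\mu$, and they are settled in $q$. Call the other gates of $q$ \emph{upper}; they have $\alpha\in F$. Let $z\in Q$ be the union of the sets $z_q(\alpha,t)$ over the upper gates.

Since $u\Vdash\eta\in\dot X_0$, for each $\xi<\omega_1$ there is a $(z\cup\{\xi\})$-remote $r_\xi$ such that $r_\xi\Vdash\eta\in\dot X$ and $r_\xi\rest V_\mu$ is compatible with $u$, hence with $\bar u$. As $\bar u\in Q^*$, there is a sequence $(r_\xi:\xi<\omega_1)\in Q^*$ of such conditions, where we ask only for compatibility with $\bar u$. Let
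$$T_\xi=\{t:(\alpha,t)\in\dom(h_{r_\xi})\setminus\dom(h_{\bar p})\text{ for some }\alpha\in F\}.$$
By (r1) and (r2), all nodes of $T_\xi$ have level above $\xi$. Take $I\in Q^*$ as in Fact \ref{bmr}, so that $I\subseteq Q^*$. A node of $S$ has predecessors in $T_\xi$ for at most one $\xi\in I$. We can therefore fix $\xi\in I$ such that no node of $T_\xi$ lies below $t$ for any upper gate $(\alpha,t)$.

Choose $w\in\PP_\mu\cap Q^*$ extending $r_\xi\rest V_\mu$ and $\bar u$, and let $r=w\sqcup r_\xi$. Then $r\in Q$, and $r$ extends both $\bar u$ and $\bar p$.

We check that $r\le q\rest Q$. The only parts of $q\rest Q$ not already in $\bar u$ or $\bar p$ come from tags $b\in(A_p\cap Q)\setminus V_\mu$. Such a $b$ acquires the predecessors and the decoration that its default anchor $b^*$ has in $u$. These lie in $Q$, so $b^*$ has them in $\bar u$, and $b^*<_{\bar p}b$. Hence $b$ has them in $r$, by transitivity of $<_r$ and clause (3).

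For $\alpha\ge\mu$, the conditions $r$ and $r_\xi$ have the same $\NN(\alpha)$ and the same $h(\alpha,\cdot)$. So $r$ misses every upper gate of $q$: (m1) holds by the choice of $\xi$, and (m2) holds by (r1). By Lemma \ref{gates}, $q$ and $r$ are compatible. But $r\Vdash\eta\in\dot X$ and $q\Vdash\eta\notin\dot X$.
\end{proof}

The two claims show that $\dot X_0$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notap}]
Suppose $(a_\xi:\xi<\kappa)$ and $E$ witness $\AP$ in $V[G]$. We may assume that each $a_\xi$ is a subset of $\kappa$. By the $\kappa$-c.c., there is a club of $\kappa$ in $V$, included in $E$, such that each of its members $\mu\in\Lambda$ has $a_\xi\in V[G_\mu]$ for all $\xi<\mu$. Choose an inaccessible $\mu$ in this club.

By properness, $\mu$ has cofinality $\omega_1$ in $V[G]$. So there is a cofinal $X\subseteq\mu$ of order type $\omega_1$ whose proper initial segments are all in $V[G_\mu]$. For countable $y\in V$, the set $y\cap\mu$ is bounded in $\mu$, and hence $X\cap y\in V[G_\mu]$. By Lemma \ref{approx}, $X\in V[G_\mu]$. But $\mu$ is regular in $V[G_\mu]$ by Corollary \ref{cc}, and $\mu>\omega_1$. This is a contradiction.
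\end{proof}

Theorems \ref{square} and \ref{notap} together give the following.

\begin{corollary}
Relative to a Mahlo cardinal, it is consistent that $\AP$ fails and is forced by a c.c.c.\ poset of size $\aleph_1$ that adds no reals.
\end{corollary}

\begin{question}
Is the Proper Forcing Axiom compatible with the existence of a c.c.c.\ poset forcing $\AP$?
\end{question}

\section{The tree property holds in the extension by $\PP$}\label{s4}

The last part of Theorem \ref{main} follows from Lemma \ref{approx} by Mitchell's reflection argument \cite{Mitchell}.

\begin{theorem}\label{tp}
If $\kappa$ is weakly compact, then $\PP$ forces that there are no $\aleph_2$-Aronszajn trees.
\end{theorem}

\begin{proof}
Suppose $p$ forces that $\dot T$ is a $\kappa$-Aronszajn tree whose level $\xi$ is a subset of $\{\xi\}\times\omega_1$. We may take $\dot T\subseteq V_\kappa$. By the $\kappa$-c.c., there is a club of $\mu<\kappa$ such that, if $\mu\in\Lambda$, then $\dot T\cap V_\mu$ is a $\PP_\mu$-name for the restriction $T\rest\mu$ of the tree to its first $\mu$ levels.

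The statement that $p$ forces $\dot T$ to have no cofinal branch is $\Pi^1_1$ over $(V_\kappa,\in,\PP,\dot T)$. So there is an inaccessible $\mu$ in this club, with $p\in V_\mu$, such that $p$ forces that $T\rest\mu$ has no cofinal branch in $V[G_\mu]$.

Let $p\in G$, and let $X$ be the set of predecessors of a node of $T$ of level $\mu$. Each proper initial segment of $X$ is the set of predecessors of a node of $T\rest\mu$, so it lies in $V[G_\mu]$. A countable set in $V$ meets only boundedly many levels of $T\rest\mu$. Lemma \ref{approx}, applied to a set of ordinals coding $X$, now gives $X\in V[G_\mu]$, a contradiction.
\end{proof}

\begin{corollary}
Relative to a weakly compact cardinal, it is consistent that the tree property holds at $\omega_2$, $\AP$ fails, and some Suslin tree adds a special $\aleph_2$-Aronszajn tree.
\end{corollary}

Theorem \ref{main} is the conjunction of Theorems \ref{square}, \ref{notap} and \ref{tp}.

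\end{document}
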